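\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\SPoA}{SPoA}

\title{Network Creation Games: Coalitions Build Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the network creation game of Fabrikant et al.\ (PODC'03), $n$ agents buy edges at price $\alpha$ in order to be close to each other. The tree conjecture, which is still open, states that all Nash equilibria are trees if $\alpha>n$. We prove it for strong equilibria, which also resist deviations by coalitions, and we do so in a much larger range: there is a constant $c_0$ such that every strong equilibrium with $\alpha\ge c_0\sqrt n$ is a tree. Janus and de Keijzer (WINE'17) asked whether non-star strong equilibria exist for $2<\alpha<2n$. We show that they do, and that in the range $\alpha\ge c_0\sqrt n$ the threshold for their existence is $n/2+\mathcal O(1)$. Finally, we improve both known bounds on the strong price of anarchy. It was known to lie between $3/2$ and $2$. We show that asymptotically it lies between $139/92>1.51$ and $13/8=1.625$.
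\end{abstract}

\section{Introduction}
Networks that are built by their own participants can be much more expensive than centrally planned ones. There are two possible reasons for this: the participants are selfish, and they do not coordinate. The \emph{Network Creation Game} (NCG) of Fabrikant et al.~\cite{Fab03} is the standard model for such networks. Most work on it concerns Nash equilibria, where both reasons are present. Andelman, Feldman \& Mansour~\cite{AFM09} proposed to separate them by studying strong equilibria, where agents remain selfish but may deviate jointly.

The main structural question about the game is when its equilibria are trees. Nash equilibria with cycles exist for edge prices as high as $n-3$, and the \emph{tree conjecture} says that there are none above $n$. For strong equilibria, to our knowledge, no better range was known than the one inherited from Nash equilibria. It was not even known whether anything other than a star can be a strong equilibrium for $2<\alpha<2n$~\cite{JK17}. In this paper we address both questions, and we narrow down the worst-case cost of strong equilibria.

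\paragraph{Our Approach.}
A group of agents with high cost can abandon its edges and form a star. So a strong equilibrium must contain many agents with low cost, and it must be shallow when seen from its most central vertex. On the other hand, the owner of an edge on a cycle keeps that edge only if the detours it avoids add up to at least $\alpha$. We play these two facts off against each other, using swaps by the owner and by agents within two hops of her. The only networks with cycles that survive are concentrated around two vertices, and we destroy those with explicit coalitions.

\paragraph{Model and Notation.}
Each agent $v$ in a set $V$ of $n$ agents chooses a set of other agents and buys an undirected edge to each of them at price $\alpha>0$. She is the \emph{owner} of these edges, their other endpoints are their \emph{heads}, and $\out(v)$ is their number. We identify a strategy profile with the resulting network $G$, including ownership. Let $d(u,v)$ be the hop distance in $G$, which is infinite between components. The cost of $v$ is
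\[
\cost(v)=\alpha\out(v)+D(v),\qquad\text{where } D(v)=\sum_{x\in V}d(v,x).
\]
The network is a \emph{Strong Equilibrium} (SE) if no nonempty coalition can change its strategies so that the cost of each member strictly decreases. We may assume that every member really changes her strategy, and we mark quantities after a deviation with a prime. Allowing only coalitions of size one gives the \emph{Nash Equilibrium} (NE). Equilibria are connected, and no edge in them is bought twice.

The social cost is $\cost(G)=\sum_v\cost(v)$. For $\alpha\ge2$ its minimum is $(n-1)(\alpha+2n-2)$, attained by a star~\cite{Fab03}. The \emph{Strong Price of Anarchy} $\SPoA(n)$ is the supremum, over all $\alpha\ge2$ and all SE with $n$ agents, of the social cost divided by this minimum.

Let $\far(v)=\sum_x\max\{0,d(v,x)-2\}$. Then
\begin{equation}\label{eq:far}
D(v)=2(n-1)-\deg(v)+\far(v).
\end{equation}
If $uv$ is a bridge with $s$ vertices on the side of $v$, then
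\begin{equation}\label{eq:bridge}
D(v)=D(u)+n-2s.
\end{equation}
Throughout, $r$ is a vertex that minimizes $D$, and $T$ is a breadth-first search (BFS) tree rooted at $r$. We choose $T$ so that a vertex which owns an edge to the previous level uses such an edge as its parent edge. The vertex set of the subtree rooted at $v$ is $T_v$. Since $D(v)-D(r)\le d(r,v)(n-2|T_v|)$, we have $|T_v|\le n/2$ for all $v\ne r$.

\paragraph{Known Results.}
Fabrikant et al.~\cite{Fab03} conjectured that equilibria are trees once $\alpha$ exceeds a constant. Albers et al.~\cite{Al14} refuted this, and proved that all NE are trees for $\alpha\ge12n\lceil\log n\rceil$. Mamageishvili, Mihal\'ak \& M\"uller~\cite{MMM13} found NE with cycles at $\alpha=n-3$. After several improvements, among them~\cite{MMM13,BL18}, the best result is that of Dippel \& Vetta~\cite{DV24}: \emph{every NE with $\alpha>2n$ is a tree}. We will use this theorem. The price of anarchy for NE is at most $2^{\mathcal O(\sqrt{\log n})}$~\cite{De12}, and Alimi et al.~\cite{ABGL26} recently showed that it is unbounded.

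Andelman et al.~\cite{AFM09} proved that SE exist for $\alpha\ge2$ and that the strong price of anarchy is at most $2$. Janus \& de Keijzer~\cite{JK17} characterized the SE for $\alpha<2$ and showed that \emph{for $\alpha>2$ every star is an SE}, whoever owns its edges. For $\alpha\ge2n$ they constructed non-star SE, which give an asymptotic lower bound of $3/2$. They asked for the exact strong price of anarchy, and whether a non-star SE exists for $\alpha\in(2,2n)$. Coalitions in the bilateral game, where both endpoints pay for an edge, were studied by Friedrich et al.~\cite{FGLZ23}.

We build on three known types of deviation. Coalitions that form a star come from~\cite{AFM09}. Selling edges outside a BFS tree and linking to its root comes from~\cite{Al14}. Swapping an edge to a neighbor of its head is a standard tool for tree networks~\cite{MS12,CL15}, which we apply to networks with cycles.

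\paragraph{Our Contribution.}
In Section~\ref{sec:structure} we prove that all SE are trees for $\alpha\ge c_0\sqrt n$. In particular, the tree conjecture holds for SE once $n\ge c_0^2$. We then answer the existence question of~\cite{JK17}: non-star SE exist for all $\alpha\ge\lceil n/2\rceil+2$, and there are none for $c_0\sqrt n\le\alpha<n/2$. In Section~\ref{sec:quality} we show that $139/92-o(1)\le\SPoA(n)\le13/8+o(1)$. So neither of the previous bounds is asymptotically tight. We do not determine the exact value, and our results do not decide the tree conjecture for NE.

\section{The Structure of Strong Equilibria}\label{sec:structure}
Our main result is the following. Proofs omitted from this section are in Appendix~\ref{app:structure}.

\begin{theorem}[Tree Theorem]\label{thm:tree}
There is an absolute constant $c_0>2$ such that every SE with $\alpha\ge c_0\sqrt n$ is a tree.
\end{theorem}

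\subsection{Trees versus Cycles}\label{sec:cycles}
Suppose that no such constant exists. Then there is a sequence of SE, each containing a cycle, along which $\alpha/\sqrt n\to\infty$. By~\cite{DV24} we have $\alpha\le2n$, and so $n\to\infty$. \emph{All statements of this subsection refer to this sequence.} Note that $\sqrt n=o(\alpha)$ and $n/\alpha=o(\sqrt n)$. We pass to subsequences freely, so any given nonnegative quantity may be assumed to be either $o(\alpha)$ or $\Omega(\alpha)$.

We begin with the consequences of star-forming coalitions.

\begin{lemma}\label{lem:star}
The tree $T$ has depth at most $11$. For every $\tau$ with $20\le\tau\le n$, at least $\tau/240$ agents have cost at most $\alpha+2n+\tau$.
\end{lemma}
\begin{proof}
If all agents had cost above $\alpha+2n$, they could all improve by forming a star in which the leaves pay. Hence $D(r)\le4n$. Any agent $v$ can buy an edge to $r$, so $D(v)\le D(r)+n+\alpha\le7n$. The triangle inequality gives $n\,d(r,v)\le D(r)+D(v)\le11n$.

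Suppose that fewer than $\tau/240$ agents have cost at most $\alpha+2n+\tau$. Let $N$ consist of these agents, their ancestors in $T$, and $r$. Then $|N|<\tau/20+1$. Let every agent outside $N$ replace her edges by one edge to $r$. The edges of $T$ inside $N$ remain. So each member pays at most $\alpha+2n+10|N|\le\alpha+2n+\tau$, and improves.
\end{proof}

\noindent A \emph{cycle edge} is an edge that is not a bridge. For a cycle edge $e$ with owner $v$, let $h_e(x)$ be the increase of $d(v,x)$ when $e$ is deleted, and let $A_e=\{x:h_e(x)>0\}$. Since $v$ keeps $e$, we have $\sum_xh_e(x)\ge\alpha$.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] If $\mathcal O(1)$ edges are deleted, some edges are added, and the result is connected, then its diameter is $\mathcal O(1)$. Hence $|A_e|=\Omega(\alpha)$ for every cycle edge $e$.
\item[(b)] Let $W$ be a union of subtrees rooted at children of $s$, such that $s$ is the only neighbor of $W$ outside $W$. If $W\cup\{s\}$ contains a cycle, then $|W|=\Omega(\alpha)$.
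\end{enumerate}
\end{observation}
\begin{proof}
For (a), the deletions split $T$ into $\mathcal O(1)$ pieces of diameter at most $22$. For (b), the cycle contains an edge $e\notin T$. Its owner reaches $s$ by a shortest path in $T$, so $A_e\subseteq W$.
\end{proof}

\noindent Let $K\ge1$ be the largest number of cycle edges owned by one agent. The sets $A_e$ of different edges with the same owner are disjoint, so $K=\mathcal O(n/\alpha)=o(\sqrt n)$. Call a vertex $x$ \emph{typical} if
\begin{itemize}
\item $|T_x|\le\sqrt n$ and $\deg(x)\le K\sqrt n$, and
\item the degrees of the agents who own a cycle edge to $x$ sum to at most $K\sqrt n$.
\end{itemize}
We have $\sum_x|T_x|\le12n$ and $\sum_x\deg(x)\le4Kn$, and the sums in the second condition total at most $4K^2n$. So all but $\mathcal O(K\sqrt n)$ vertices are typical.

For typical $x$, let $H_x$ consist of the heads of the cycle edges owned by $x$, together with the parent of $x$ if the parent edge is a bridge. Any other neighbor of $x$ either owns a cycle edge to $x$ or has all its neighbors in $T_x$. Therefore
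\begin{equation}\label{eq:reach}
\text{all but $\mathcal O(K\sqrt n)$ vertices within distance $2$ of $x$ have a neighbor in $H_x$.}
\end{equation}

\begin{lemma}\label{lem:outdeg}
We have $K=\mathcal O(1)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:star} with $\tau$ a large constant multiple of $K\sqrt n$. This gives a typical $x$ of cost at most $\alpha+2n+\mathcal O(K\sqrt n)$. By~\eqref{eq:far}, $\alpha\out(x)+\far(x)=\mathcal O(\alpha+K\sqrt n)$. Let $S$ be the set of vertices without a neighbor in $H_x$. From~\eqref{eq:reach} and $|H_x|\le\out(x)+1$ we get
\[
\alpha|H_x|+|S|=\mathcal O(\alpha+K\sqrt n).
\]

Let $v$ own $K$ cycle edges. A BFS tree rooted at $v$ has one branch for each edge at $v$. Call two branches adjacent if an edge of $G$ joins them. The branch of a cycle edge is not isolated. Using a spanning forest, we can two-color the branches so that each non-isolated branch is adjacent to one of the other color. One color contains the branches of at least $K/2$ of the cycle edges owned by $v$.

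Let $v$ sell these edges and buy the missing edges to $H_x\setminus\{v\}$. Each branch whose edge is sold is adjacent to one whose edge remains, so all distances from $v$ stay $\mathcal O(1)$. They can grow only for vertices of $S$ and for heads of sold edges. As $v$ does not improve,
\[
\alpha K/2\le\alpha|H_x|+\mathcal O(|S|+K)=\mathcal O(\alpha+K\sqrt n).
\]
The claim follows because $\sqrt n=o(\alpha)$.
\end{proof}

\noindent The \emph{core} $C$ is the set of vertices on the paths in $T$ from $r$ to the endpoints of edges outside $T$. It contains all cycles, and the rest of $G$ consists of trees hanging from it. Let $\pi(x)$ be the core vertex closest to $x$. We say that $x$ \emph{projects} to $\pi(x)$.

We call $G$ \emph{bipolar} if there are distinct $a,b\in C$ such that all but $o(\alpha)$ vertices either project to $a$ or $b$, or are \emph{connectors}. A connector is a core vertex whose neighbors in the core are exactly $a$ and $b$.

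\begin{lemma}\label{lem:large}
If $|C|=\Omega(\alpha)$, then $G$ is bipolar.
\end{lemma}

\begin{lemma}\label{lem:small}
If $|C|=o(\alpha)$, then $G$ is bipolar.
\end{lemma}

\begin{lemma}\label{lem:bipolar}
If $G$ is bipolar, then for large $n$ some coalition can improve.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Along a subsequence, Lemma~\ref{lem:large} or Lemma~\ref{lem:small} applies. By Lemma~\ref{lem:bipolar}, the networks in this subsequence are eventually not SE, a contradiction.
\end{proof}

\subsection{Stars versus Other Trees}
We can now locate the price at which non-star SE appear.

\begin{theorem}[Star Threshold]\label{thm:threshold}
If $c_0\sqrt n\le\alpha<n/2$, then the SE are exactly the stars. If $n\ge4$ and $\alpha\ge\lceil n/2\rceil+2$, then there is an SE that is not a star.
\end{theorem}
\begin{proof}
In the first range all stars are SE by~\cite{JK17}, and all SE are trees by Theorem~\ref{thm:tree}. A tree that is not a star has a vertex at depth $2$. By buying an edge to $r$, this agent gets closer to all vertices outside her branch. There are at least $n/2>\alpha$ of them.

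For the second claim, let $a$ own an edge to $b$ and edges to $\lceil n/2\rceil-1$ leaves, and let $b$ own edges to the other $\lfloor n/2\rfloor-1$ leaves. Consider an improving deviation, and put $g=\deg-\far$. By~\eqref{eq:far}, a member who buys $j$ more edges than before needs $g'>g+\alpha j$.

The two centers have $g=\deg\ge\lfloor n/2\rfloor$, so they cannot afford additional edges. Since $\deg'\ge\out'$, their values of $\deg'-2\out'$ sum to at least $-(n-1)$. A leaf has $g\ge2-\lceil n/2\rceil$. If she buys $j\ge1$ edges, she needs $\deg'>\alpha(j-1)+4$, and so $\deg'-2\out'\ge3$. Any other leaf has $\deg'-2\out'\ge1$. The sum of $\deg'-2\out'$ over all agents is at most $0$, so no leaf buys an edge.

By connectivity, everybody keeps her number of edges, and so every member must increase her degree. But $\deg'(b)\le\out(b)+1=\deg(b)$, so $b$ is not a member. Then nobody buys an edge to $a$, and $a$ is not a member either.
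\end{proof}

\noindent The hypothesis of Theorem~\ref{thm:tree} cannot simply be replaced by $\alpha>2$.

\begin{observation}\label{obs:c5}
For $2\le\alpha\le4$, the cycle on five agents in which each agent owns the edge to her successor is an SE.
\end{observation}

\section{The Quality of Strong Equilibria}\label{sec:quality}
We turn to the social cost. Proofs omitted from this section are in Appendix~\ref{app:quality}.

\begin{theorem}\label{thm:spoa}
We have $\frac{139}{92}-o(1)\le\SPoA(n)\le\frac{13}{8}+\mathcal O(1/n)$.
\end{theorem}

\subsection{The Upper Bound}
The first estimate holds for all prices. In the coalition that proves it, agents with very high cost spend their surplus on attaching the agents who do not take part.

\begin{lemma}\label{lem:general}
Every SE satisfies $\cost(G)\le2\alpha n+\frac52n^2$.
\end{lemma}
\begin{proof}
Let $N_i=\{v:\cost(v)\le\alpha+2n+i\}$, and let $t\ge0$ be the least integer with $|N_t|\le t$. By minimality, $|N_t|=t$, and for $i\le t$ the $i$-th smallest cost is at most $\alpha+2n+i-1$. For $v\notin N_t$, define the integer $q_v\ge0$ by
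\[
\alpha q_v<\cost(v)-(\alpha+2n+t)\le\alpha(q_v+1).
\]
Suppose that $\sum_vq_v>t$. Then the agents outside $N_t$ can form a star in which the leaves pay, and attach all of $N_t$ to it, with $v$ buying at most $q_v$ edges for this purpose. Agent $v$ then pays at most $\alpha(1+q_v)+2n+t<\cost(v)$. Hence $\sum_vq_v\le t$, and
\[
\cost(G)\le n(\alpha+2n)+\frac{t^2}{2}+(n-t)t+\alpha n\le2\alpha n+\frac52n^2.\qedhere
\]
\end{proof}

\noindent For trees we use coalitions in which nobody changes her number of edges.

\begin{lemma}\label{lem:treecost}
Every SE that is a tree satisfies $\sum_vD(v)\le\frac92n^2+\mathcal O(n)$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:spoa}]
Put $x=\alpha/n$. We ignore a factor of $1+\mathcal O(1/n)$. For $x\le2$, Lemma~\ref{lem:general} bounds the ratio by $(2x+\frac52)/(x+2)\le\frac{13}8$. For $x>2$ the network is a tree~\cite{DV24}, and Lemma~\ref{lem:treecost} bounds the ratio by $(x+\frac92)/(x+2)\le\frac{13}8$.
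\end{proof}

\subsection{The Lower Bound}
Like Janus \& de Keijzer~\cite{JK17}, we use a tree of depth two. We add three large branches whose leaves are too well off to join a star. This keeps the tree stable at a price below $2n$.

Let $\mu=1/12$ and $k=\lfloor\sqrt n\rfloor$, and fix $0<\varepsilon<1/100$. The tree $G_{n,\varepsilon}$ has a root $r$, which is adjacent to three \emph{large hubs} $b_1,b_2,b_3$ and to $k$ \emph{small hubs}. The root owns the edges to $b_1$ and $b_2$, and all other hubs own their edges to $r$. The root has $\lfloor\varepsilon n\rfloor$ leaves and each large hub has $\lfloor\mu n\rfloor$ leaves. The remaining vertices are leaves, spread as evenly as possible over the small hubs. No leaf owns an edge.

\begin{lemma}\label{lem:lower}
For $\alpha=(2-2\mu)n$ and all sufficiently large $n$, the tree $G_{n,\varepsilon}$ is an SE.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:spoa}]
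The total distance cost of $G_{n,\varepsilon}$ is $(4-2\varepsilon-6\mu^2+o(1))n^2$. So its ratio tends to $(6-2\mu-6\mu^2-2\varepsilon)/(4-2\mu)$, which approaches $139/92$ as $\varepsilon\to0$.
\end{proof}

\section{Conclusion and Open Problems}
Coordination removes all cycles at prices far below those needed for Nash equilibria. For $c_0\sqrt n\le\alpha<n/2$ it even forces the social optimum.

The range $2<\alpha<c_0\sqrt n$ remains open, and our proof does not give an explicit value of $c_0$. Is every SE in this range a star when $n$ is large? The exact strong price of anarchy is also open. Finally, some of our coalitions contain almost all agents. It would be interesting to know whether coalitions of bounded size already force trees for $\alpha>n$, as a further step towards the tree conjecture.

\appendix

\section{Omitted Details from Section~\ref{sec:structure}}\label{app:structure}
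For Lemmas~\ref{lem:large}--\ref{lem:bipolar} we stay in the setting of Section~\ref{sec:cycles}. By Lemma~\ref{lem:outdeg}, only $\mathcal O(\sqrt n)=o(\alpha)$ vertices are atypical, and the error in~\eqref{eq:reach} is $\mathcal O(\sqrt n)$. The parent edge of a vertex outside $C$ is a bridge. So~\eqref{eq:bridge} gives
\begin{equation}\label{eq:outside}
\cost(x)\ge D(r)+n-2\sqrt n\qquad\text{for every typical }x\notin C.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
A \emph{core edge} is an edge with both ends in $C$. Let $k$ be the number of edges outside $T$. Then $|C|\le22k+1$, so $k=\Omega(\alpha)$, and there are $|C|-1+k$ core edges. If a core edge is a bridge, the subtree below it contains a cycle and has size $\Omega(\alpha)$ by Observation~\ref{obs:basic}(b). Hence there are only $\mathcal O(n/\alpha)=o(\alpha)$ such bridges, and none has a typical endpoint. In particular, for a typical $x\in C$ the set $H_x$ consists of the heads of the core edges owned by $x$.

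Call a typical core vertex $s$ a \emph{fork} if $|H_s|\ge2$. The core vertices own $|C|+\Omega(\alpha)$ cycle edges, and each owns $\mathcal O(1)$. So there are $\Omega(\alpha)$ forks.

Let a fork $s$ sell all her core edges and link to $r$. The network stays connected. Indeed, a component $W$ not containing $s$ would be a union of subtrees rooted at children of $s$, joined in $G$ only to $s$ and by a cycle edge. This contradicts Observation~\ref{obs:basic}(b), since $|W|\le\sqrt n$. The new distance from $s$ to $x$ is at most $1+d(r,x)$ for $x\notin T_s$, and it is $\mathcal O(1)$ for $x\in T_s$. Therefore
\begin{equation}\label{eq:fork}
(|H_s|-1)\alpha\le n+D(r)-D(s)+\mathcal O(\sqrt n).
\end{equation}
From $D(s)\ge D(r)$ we get $\alpha\le n+\mathcal O(\sqrt n)$. From $D(s)\ge2n-\mathcal O(\sqrt n)$ we get $D(r)\ge n+\alpha-\mathcal O(\sqrt n)$. Since $r$ minimizes $D$ and the diameter is at most $22$, it follows that
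\begin{equation}\label{eq:miss}
\text{every vertex has at least $\alpha/25$ non-neighbors.}
\end{equation}

Next we show that almost all core vertices have high cost. Let $x\in C$ be typical.
\begin{itemize}
\item If $|H_x|\ge2$, then $\cost(x)\ge2\alpha+2n-o(\alpha)$.
\item If $|H_x|=1$, then \eqref{eq:far}, \eqref{eq:reach} and~\eqref{eq:miss} give $\cost(x)\ge\alpha+2n+\alpha/25-o(\alpha)$.
\item Let $Z$ be the set of typical core vertices with $H_x=\emptyset$, and let $x\in Z$. By~\eqref{eq:reach}, only $\mathcal O(\sqrt n)$ vertices are within distance $2$ of $x$. A vertex of $Z$ at distance $3$ is the head of a cycle edge owned by one of them, so there are $\mathcal O(\sqrt n)$ such vertices. Hence $\cost(x)\ge3n+|Z|-\mathcal O(\sqrt n)\ge\alpha+2n+|Z|-o(\alpha)$.
\end{itemize}
Whether $|Z|=o(\alpha)$ or $|Z|=\Omega(\alpha)$, for every small constant $\eta>0$ only $o(\alpha)$ core vertices have cost at most $\alpha+2n+\eta\alpha$. By Lemma~\ref{lem:star}, then, $\Omega(\alpha)$ typical vertices outside $C$ have at most this cost. So $|V\setminus C|=\Omega(\alpha)$. As $\eta$ is arbitrary, \eqref{eq:outside} also gives $D(r)\le n+\alpha+o(\alpha)$.

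We insert this bound into~\eqref{eq:fork}. It shows that $|H_s|=2$ and $\far(s)=o(\alpha)$, uniformly for all forks $s$. By~\eqref{eq:reach}, all but $o(\alpha)$ vertices have a neighbor in $H_s$. By~\eqref{eq:miss}, both vertices of $H_s$ have degree $\Omega(\alpha)$. Thus they are atypical, and they own no core edge to a typical vertex.

Fix one fork, with heads $a$ and $b$. Call a vertex \emph{regular} if it is typical and adjacent to $a$ or $b$. All but $o(\alpha)$ vertices are regular. A regular core vertex owns its edge to $a$ or $b$, and if it owns another core edge then it is a fork. In both cases it owns no core edge to a typical vertex. Hence only $o(\alpha)$ core edges have a typical head. Every core vertex other than $r$ has at least two core edges. So all but $o(\alpha)$ core vertices are forks with exactly two neighbors in the core.

A regular vertex outside $C$ is a child of $a$ or of $b$, and has no other neighbor in $C$. Since $|V\setminus C|=\Omega(\alpha)$, we may assume that $a$ has $\Omega(\alpha)$ such children. Then $a\in H_s$ for every fork $s$. So all but $o(\alpha)$ non-neighbors of $a$ are children of $b$ outside $C$. By~\eqref{eq:miss} there are $\Omega(\alpha)$ of them, and hence $H_s=\{a,b\}$ for every fork. Thus $G$ is bipolar.
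\end{proof}

\noindent For small cores we need a fact about swaps. Let $\delta(x)=d(r,\pi(x))$.

\begin{lemma}\label{lem:swap}
Let $y\in C$ have depth at least $2$, and suppose that its parent $z$ owns $zy$. Let $w\ne z$ be a neighbor of $y$ in $C$, and put
\[
B(z,y,w)=\{x:\delta(x)\ge2\text{ and }d(z,x)=d(w,x)=d(y,x)+1\}.
\]
Then $|B(z,y,w)|\ge|\{x:d(z,x)=d(w,x)+2\}|$.
\end{lemma}
\begin{proof}
We may assume that the set on the right is nonempty, so that $zw$ is not an edge. Let $z$ swap $zy$ for $zw$. She gets closer to every vertex of that set.

Her distance to $x$ can grow only if all her shortest paths to $x$ use $zy$. In that case $d(z,x)=d(y,x)+1$, and her new distance is at most $1+d(w,x)$. So it grows by at most $1$, and only if $d(w,x)=d(y,x)+1$. Such an $x$ also has $\delta(x)\ge2$. Otherwise the walk in $T$ from $z$ via $r$ to $\pi(x)$ would avoid $zy$ and have length
\[
\delta(y)-1+\delta(x)\le\delta(y)-\delta(x)+1\le d(y,\pi(x))+1=d(z,\pi(x)).
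\]
The lemma follows because the swap is not improving.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For every small constant $\eta>0$, Lemma~\ref{lem:star} gives a typical vertex outside $C$ of cost at most $\alpha+2n+\eta\alpha$. By~\eqref{eq:outside}, $D(r)\le n+\alpha+o(\alpha)$. Hence
\begin{equation}\label{eq:Y}
Y:=\sum_x\delta(x)\le D(r)-(n-|C|)\le\alpha+o(\alpha).
\end{equation}
For an edge $e=vu\notin T$ with owner $v$, write $\ell=\delta(v)\ge1$, $t(x)=d(v,\pi(x))$, $h=h_e$ and $A=A_e$. Let $p$ be the parent of $v$. In all deviations below, the change of the distance to $x$ depends only on $\pi(x)$. We often omit the argument $x$. The detour through $r$ shows that
\begin{equation}\label{eq:detour}
h\le\ell+\delta-t.
\end{equation}

\emph{Case 1: Some edge outside $T$ has $\ell=1$.}
On $A$ we have $t\ge1$, and so $h\le\delta$, with equality only if $\pi(x)=u$. From $\sum h\ge\alpha$ and~\eqref{eq:Y} we get $\sum(\delta-h)=o(\alpha)$. So all but $o(\alpha)$ vertices project to $r$ or $u$.

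\medskip
\emph{Case 2: Some edge outside $T$ has $\ell\ge2$, and its owner $v$ also owns $vp$.}
Let $v$ replace both edges by $vr$. Her distance to $x$ changes by at most $1+\delta-t$, and it does not change if $t=0$. Hence
\[
\alpha\le Y-|\{x:t\ne1\}|\qquad\text{and}\qquad\alpha\le n+D(r)-D(v)\le n.
\]
By~\eqref{eq:Y}, all but $o(\alpha)$ vertices have $t=1$, and therefore $\delta\ge1$. Using~\eqref{eq:Y} again, we get $\alpha=n-o(n)$, and all but $o(\alpha)$ vertices have $\delta=t=1$. In particular $\ell=2$.

Among these vertices, deleting $vu$ affects only those that project to $u$, each by at most $2$. So at least $n/2-o(n)$ vertices project to $u$, and $\delta(u)=1$. Now $v,u,r,p$ is a $4$-cycle, and the same argument applies to deleting $vp$. So at least $n/2-o(n)$ vertices project to $p$, and $G$ is bipolar.

\medskip
\emph{Case 3: Neither of the above holds.}
We derive a contradiction. Every edge outside $T$ now has $\ell\ge2$, the edge $pv$ is owned by $p$, and $\delta(u)\ge\ell$ by the choice of $T$. Fix one such edge. We always have $t\ge|\ell-\delta|$. On $A$ we have $t=1+d(u,\pi(x))\ge\ell+1-\delta$. So~\eqref{eq:detour} gives
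\begin{equation}\label{eq:hbound}
h\le\min\{2\ell,\,2\delta-1\}\quad\text{on }A.
\end{equation}
Since $v$ does not gain by swapping $vu$ for $vr$,
\begin{equation}\label{eq:toroot}
\sum_x\min\{h,\,1+\delta-t\}\ge0.
\end{equation}
If $\ell\ge5$, then $1+\delta-t\le2\delta-4$ everywhere, and $1+\delta-t\le2\delta-5$ on $A$. Then~\eqref{eq:toroot} gives $Y\ge2n+|A|/2\ge\alpha+\Omega(\alpha)$, contradicting~\eqref{eq:Y}. Hence $\ell\le4$.

If $d(p,x)\le d(v,x)$, then a shortest path from $p$ to $x$ avoids $v$, and so $h\le1+d(p,x)-d(v,x)$. Thus $d(p,x)\ge d(v,x)$ on $A$. Also, on $P=\{x:h\ge2\}$ we have $d(p,x)=d(v,x)+1=d(u,x)+2$. By Lemma~\ref{lem:swap}, the set $B=B(p,v,u)$ satisfies $|B|\ge|P|$. It is disjoint from $A$. Let $q$ be the parent of $p$.

\smallskip
\emph{Case 3a: $\ell\in\{3,4\}$ and $p$ owns $pq$.}
Let $p$ swap $pq$ for $pr$. Her distances to $P\cup B$ do not grow, as she has shortest paths through $v$. On $R=V\setminus(P\cup B)$ they change by at most
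\[
1+\delta-d(p,\pi(x))\le2(\delta-h)+2-\ell.
\]
Here we used $d(p,\pi(x))\ge\ell-1-\delta$ if $h=0$, and $d(p,\pi(x))\ge t\ge\ell+1-\delta$ if $h=1$. With $\kappa=(\ell-2)/2$, it follows that $\sum_R\delta\ge\sum_Rh+\kappa|R|$. Since $\delta\ge2$ on $B$ and $|B|\ge|P|$,
\[
Y\ge\kappa n+\sum_Rh+\sum_P(\delta+2-2\kappa).
\]
By~\eqref{eq:hbound} and integrality, on $P$ we have $\delta+1\ge\frac45h$ if $\ell=3$, and $\delta\ge\frac47h$ if $\ell=4$. So $Y\ge\frac n2+\frac45\alpha$ or $Y\ge n+\frac47\alpha$, respectively. As $\alpha\le2n$, both bounds are at least $\frac{21}{20}\alpha$, contradicting~\eqref{eq:Y}.

\smallskip
\emph{Case 3b: $\ell=2$, or $\ell\in\{3,4\}$ and $q$ owns $qp$.}
If $\ell=2$, put $B^*=\emptyset$. Otherwise put $B^*=B(q,p,v)$. This set is disjoint from $A\cup B$, because its vertices are closer to $p$ than to $v$. If $d(q,x)\le d(v,x)+1$, then a shortest path from $q$ to $x$ avoids $v$, and so $h\le3$. Hence Lemma~\ref{lem:swap} gives $|B^*|\ge|\{x:h\ge4\}|$ for $\ell\ge3$.

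Let $Q=\{x\in A:\delta=1\}$, so that $h=1$ on $Q$. We claim that
\[
Y-\alpha\ \ge\ \sum_A(\delta-h)+\sum_{V\setminus A}\delta\ \ge\ \sum_A(\delta-h)+2|B|+2|B^*|\ \ge\ |A\setminus Q|.
\]
For the last step, give a credit of $2$ to each vertex with $h\ge2$. If $\ell\ge3$, give another $2$ to each vertex with $h\ge4$. By~\eqref{eq:hbound}, $\delta-h\ge-1$ if $h\le4$, and $\delta-h\ge-3$ if $h\le8$. Moreover, $h\le4$ if $\ell=2$. So every vertex of $A\setminus Q$ contributes at least $1$.

Now~\eqref{eq:Y} gives $|A\setminus Q|=o(\alpha)$, and then also $\sum_{V\setminus A}\delta=o(\alpha)$. So all but $o(\alpha)$ vertices lie in $Q$ or have $\delta=0$. In~\eqref{eq:toroot}, a vertex with $\delta=0$ contributes $1-\ell$, and a vertex of $Q$ contributes at most $2-\ell$. The others contribute at most $o(\alpha)$ in total. Therefore $|Q|=n-o(\alpha)$ and $\ell=2$.

For $x\in Q$ we now have $t=2$, so $\pi(x)$ is a neighbor of $u$ at depth $1$. In Case~3 both ends of every edge outside $T$ have depth at least $2$. So $\pi(x)$ is the parent of $u$. The subtree of this parent then has more than $n/2$ vertices, a contradiction.
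\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bipolar}]
Assume that no coalition improves. Let $n_a\ge n_b$ count the vertices that project to $a$ and to $b$, and let $n_0$ count the connectors. For $y\in C$ write $i=d(y,a)$ and $j=d(y,b)$. Suppose that $y$ deletes a core edge or swaps it within the core, and the network stays connected. By Observation~\ref{obs:basic}(a), the change of $D(y)$ equals the change of
\[
n_a\,i+n_b\,j+n_0\min\{i,j\},
\]
up to an error of $o(\alpha)$.

We first show that $n_b=\Omega(\alpha)$. Suppose that $n_b=o(\alpha)$. If $n_0\ge2$, consider an edge between $b$ and a connector. Deleting it changes neither $i$ nor $\min\{i,j\}$ for its owner, so she improves. If $n_0\le1$, consider an edge outside a BFS tree $T^a$ rooted at $a$. Deleting it does not change $i$, so again its owner improves.

Next we determine the cycles of $G$. Let $yw\notin T^a$ be owned by $y$. Deleting it leaves $i$ unchanged, so it must increase $j$. If $w\ne b$, then $j\ge2$, and swapping $yw$ for $yb$ is improving. Hence $w=b$.

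Suppose that $i\ge2$, and let $p\notin\{a,b\}$ be the parent of $y$ in $T^a$. If $y$ owns $yp$, she improves by swapping it for $ya$. If $p$ owns it, then $p$ improves by swapping it for $pb$, or by deleting it if $pb$ already exists. Indeed, her distance to $a$ does not grow, and $y$ stays connected through $b$. So every edge outside $T^a$ joins $b$ to a neighbor of $a$.

Let $\Delta=d(a,b)\in\{1,2\}$, and let $y_1,\dots,y_q$ be the common neighbors of $a$ and $b$. Then $G$ consists of the edges $ay_\nu$ and $by_\nu$, the edge $ab$ if $\Delta=1$, and trees hanging from $a,b,y_1,\dots,y_q$. Since $G$ has a cycle, $q\ge\Delta$. Let $m_a,m_b,m_1,\dots,m_q$ be the sizes of these trees, including their roots. Then $m_a,m_b=\Omega(\alpha)$ and $m_\nu=o(\alpha)$.

If $a$ or $b$ owned an edge to $y_\nu$, deleting it would raise her distance cost by at most $2m_\nu$. So each $y_\nu$ owns both of her edges to $a$ and $b$. Since she keeps them, $\alpha\le\Delta m_a$ and $\alpha\le\Delta m_b$. Conversely, a neighbor of $a$ in the tree of $a$ would gain at least $\Delta m_b$ from an edge to $b$, and symmetrically. Hence
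\[
\alpha=\Delta m_a=\Delta m_b.
\]

If $\Delta=2$, let each of $y_2,\dots,y_q$ replace her edges to $a$ and $b$ by one edge to $y_1$. Each of them saves $\alpha$, while her distance cost grows by $m_a+m_b-m_1<\alpha$. So this coalition improves.

Let $\Delta=1$, and assume by symmetry that $a$ owns $ab$. A vertex at depth $2$ in the tree of $a$ would gain at least $2m_b>\alpha$ from an edge to $b$. A leaf of $a$ that owned its edge would improve by swapping it to $b$, gaining $m_b$ and losing $m_a-1$. The same holds with $a$ and $b$ exchanged. So both trees are stars with $\alpha-1$ leaves, whose edges are owned by their centers.

Take a leaf $x$ of $a$ and a leaf $z$ of $b$. Let $a$ replace $ab$ and $ax$ by $az$, and let $z$ buy $zx$. Agent $a$ saves $\alpha$. She moves one step closer to $z$, and one step away from $b$, from $x$, and from the other $\alpha-2$ leaves of $b$. So her distance cost grows by only $\alpha-1$. Agent $z$ pays $\alpha$. She moves two steps closer to $x$, and one step closer to $a$ and to the other $\alpha-2$ leaves of $a$. So her distance cost falls by $\alpha+1$. Both agents improve, a contradiction.
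\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:c5}]
Every agent has $D=6$, and $D'\ge8-\deg'\ge4$ after any deviation. So no member buys additional edges, and a member who keeps one edge needs degree at least $3$. By connectivity, at most one member buys no edge.

If there is such a member, the new network is a tree on five vertices. It has at most one vertex of degree at least $3$, so there is at most one other member. That member would be incident only to her own edge and to that of her predecessor, which is too few. So the first member acts alone. Her distance cost grows by $4\ge\alpha$.

Otherwise each of the $j$ members needs two incoming edges. Members supply at most $j$ of these, and non-members at most $\min\{j,5-j\}$. So $j\le2$, and every member buys an edge to a member. Then two members buy the same edge, and both have degree at most $2$.
\end{proof}

\section{Omitted Details from Section~\ref{sec:quality}}\label{app:quality}

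\begin{proof}[Proof of Lemma~\ref{lem:treecost}]
Put $s_v=|T_v|/n$, $w=\deg(r)/n$ and $f=\far(r)/n$. Counting the paths through each edge and using~\eqref{eq:far}, we get
\[
\frac1{n^2}\sum_vD(v)=2\sum_{v\ne r}s_v(1-s_v)\le4+X,\qquad\text{where }X=2f-2w-2\sum_{v\ne r}s_v^2.
\]
We show that $X\le\frac12+\mathcal O(1/n)$, using four properties of the tree.

\smallskip
(i) \emph{Every edge not incident to $r$ is owned by its upper endpoint.}
Suppose that $y$ owns the edge to her parent $z\ne r$. Swapping it to the parent of $z$ gains $n-|T_z|\ge n/2$ and loses $|T_z|-|T_y|<n/2$.

\smallskip
(ii) Call $v\ne r$ \emph{inner} if $v$ is not a leaf and its parent owns the edge to $v$. \emph{No three inner vertices have pairwise disjoint subtrees.}
Suppose that $v_1,v_2,v_3$ do. By (i) we may pass to descendants, and assume that each $v_i$ owns an edge to a leaf $y_i$. Let $p_i$ be the parent of $v_i$. Let $p_i$ swap $p_iv_i$ for $p_iy_i$, and let $v_i$ swap $v_iy_i$ for $v_ip_i$. This moves each $y_i$ up by one level and changes no other edge. Each $p_i$ gains $3$, and each $v_i$ gains $2$ and loses $1$.

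\smallskip
(iii) \emph{For every child $g$ of $r$ we have $|T_g|\le1+\sum_b|T_b|$, where $b$ ranges over the other children to which $r$ owns the edge.}
If $r$ owns the edges to all other children, this follows from $|T_g|\le n/2$. Otherwise, let all children other than $g$ that own their edge to $r$ swap it to $g$. Each of them gains the left-hand side and loses the right-hand side.

\smallskip
(iv) Let $I$ be the set of non-leaves of depth at least $2$. They are inner by (i). If $I=\emptyset$, then $f=0$ and we are done. Otherwise, for a child $g$ of $r$ let $\sigma_g$ be the sum of $s_v$ over its children $v\in I$, and let $\sigma=\max_g\sigma_g$. \emph{Then $f\le2\sigma+\mathcal O(1/n)$.}

To see this, let the coalition consist of the vertices of $I$ and their parents. All parent edges of vertices in $I$ are sold, and each $v\in I$ buys an edge to $r$. The total number of edges is unchanged. Only vertices of $I$ without a child in $I$ own more edges than before, namely one more, and by (ii) there are at most two of them. Each hands one of its leaves to a member with a spare edge. Now everybody owns as many edges as before, and the tree has depth $2$.

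Let $\lambda_v$ be the original number of leaf children of $v$. By~\eqref{eq:bridge}, each member has $D'(v)\le(3-w)n-2\lambda_v+\mathcal O(1)$. For a member $g$ of depth $1$,
\[
D(g)+2\lambda_g=(3-w+f-2\sigma_g)n-\mathcal O(1).
\]
The quantity $D(v)+2\lambda_v$ does not decrease from a member $p$ to a child $v\in I$, because $n-2|T_v|-2\lambda_p\ge n-2|T_p|\ge0$. So every member gains at least $(f-2\sigma)n-\mathcal O(1)$, which proves (iv).

\smallskip
Fix $g$ with $\sigma_g=\sigma$. By (ii) it has one or two children in $I$. We omit terms of order $1/n$.
\begin{itemize}
\item Suppose that $g$ has two children in $I$. By (ii), all other children to which $r$ owns the edge are leaves. So (iii) gives $\sigma\le s_g\le w$, and $X\le2\sigma-2\sigma^2\le\frac12$.
\item Suppose that $g$ has one child $x\in I$, and $r$ owns $rg$. Since $r$ does not swap $rg$ for $rx$, we have $s_g\ge2s_x=2\sigma$. So $X\le4\sigma-10\sigma^2\le\frac25$.
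\item Suppose that $g$ has one child $x\in I$, and $g$ owns $gr$. By (ii), at most one child $b$ of $r$ is inner. Let $\tau=s_b$, or $\tau=0$ if there is none. Applying (iii) to $g$ and to $b$ gives $w\ge\max\{\sigma-\tau,\tau\}$. The function $2\max\{\sigma-\tau,\tau\}+2\tau^2$ is smallest at $\tau=\sigma/2$. Hence
\[
X\le4\sigma-2w-4\sigma^2-2\tau^2\le3\sigma-\tfrac92\sigma^2\le\tfrac12.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Up to $o(1)$, the value of $D/n$ is $2-\varepsilon$ for the root, $3-\varepsilon-2\mu$ for a large hub, and $3-\varepsilon$ for a small hub. For a leaf it is one more than for its neighbor. The words root, hub and leaf always refer to the roles in $G_{n,\varepsilon}$. Call the leaves of small hubs \emph{light}.

Suppose that for infinitely many $n$ there is an improving deviation, with resulting network $G'$. A \emph{payer} is an agent who buys more edges than before. No distance cost can fall by $2\alpha$, so a payer buys exactly one more. Let $p$ be the number of payers, and let $U$ consist of the payers, the hubs and the root. The vertices outside $U$ own nothing, so each of them needs an edge from $U$. As $G'$ has at most $n-1+p$ edges,
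\begin{equation}\label{eq:inside}
\text{at most $2p+k+3$ edges of $G'$ lie inside $U$.}
\end{equation}
A payer $z$ with $\deg'(z)=o(n)$ has $D'(z)\ge2n-o(n)$. So she must be a light leaf, and by~\eqref{eq:far},
\begin{equation}\label{eq:need}
\text{at least $(1-2\mu+\varepsilon)n-o(n)$ vertices are within distance $2$ of $z$ in $G'$.}
\end{equation}
Each of these vertices lies in $U$, or is the head of an edge owned by $z$ or by a neighbor of $z$. We pass to a subsequence on which $p/n$ converges to some $\beta$.

\smallskip
\emph{Step 1: $\beta=0$.}
Suppose that $\beta>0$. All but $o(n)$ payers have degree at most $n^{1/4}$. These are light leaves, so $\beta\le1-3\mu-\varepsilon$. If such a payer is adjacent to $j$ large hubs, at most $(\beta+j\mu+\varepsilon)n+o(n)$ vertices are within distance $2$ of her. By~\eqref{eq:need}, $\beta+j\mu\ge1-2\mu$. This forces $j\ge2$, and also $\beta\ge1-5\mu$ because $j\le3$. But at most $p+3\mu n+3$ edges join these payers to large hubs. So $2\beta\le\beta+3\mu$, which contradicts $1-5\mu>3\mu$.

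\smallskip
\emph{Step 2: $p\le1$.}
Now $\deg'(v)\le\out(v)+o(n)\le\mu n+o(n)$ for every $v$. So $D'(v)\ge(2-\mu)n-o(n)$, and neither the root nor a hub can be a payer. Thus every payer is a leaf of degree $o(n)$. By~\eqref{eq:need}, the small hubs adjacent to her own at least $(1-5\mu)n-o(n)$ edges. Since $(1-5\mu)/(1-3\mu)=7/9$, she is adjacent to at least $3k/4$ small hubs. Now~\eqref{eq:inside} gives $p\le1$.

\smallskip
\emph{Step 3: $p=0$.}
Suppose that $z$ is the only payer. Then $G'$ has at most one cycle, and at most one agent buys fewer edges than before. So all but $\mathcal O(1)$ of the small hubs adjacent to $z$ are members who keep their number of edges and are joined to $z$ by a bridge. The far sides of these bridges are disjoint, so one such hub $v$ has only $o(n)$ vertices on her side. By~\eqref{eq:bridge},
\[
D'(v)=D'(z)+n-o(n)\ge3n-o(n)>D(v),
\]
a contradiction.

\smallskip
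\emph{Step 4: No deviation without payers improves.}
Now $G'$ is a tree in which everybody owns as many edges as before. We root it at $r$.

Suppose that $r$ is a member. By~\eqref{eq:far}, $\deg'(r)-\far'(r)>\deg(r)$. Only $b_1$ and $b_2$ can supply new incoming edges to $r$. So one of them, say $b_1$, buys an edge to $r$ and is a member. Moreover, $D'(r)\ge D(r)-2$ and $\far'(r)\le1$. The latter forces all hubs to be adjacent to $r$, since a hub at depth $2$ or more would have many children. So the subtree of $b_1$ has exactly one vertex fewer than before. By~\eqref{eq:bridge}, $D'(b_1)\ge D(b_1)$, a contradiction.

Hence $r$ keeps her edges. If all hubs are still adjacent to $r$, then only leaves have been permuted, and no hub gains. Otherwise, let $v$ be a deepest hub and let $y\ne r$ be her parent. Then $v$ has sold her edge to $r$, so she is a member. Her subtree contains no other hub, so it has at most $|T_v|+1$ vertices.

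The vertex $y$ has degree at most $\mu n+o(n)$. It lies outside the subtree of $b_1$ or outside that of $b_2$, and so it has distance at least $3$ from at least $\lfloor\mu n\rfloor$ vertices. By~\eqref{eq:far}, $D'(y)\ge2n-o(n)$. Finally, \eqref{eq:bridge} gives
\[
D'(v)\ge3n-2|T_v|-o(n)>D(r)+n-2|T_v|=D(v),
\]
a contradiction.
\end{proof}

\end{document}
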